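# Planted Paths and First-Passage Percolation on Spread-Out Cycle Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Kim studied first-passage percolation with Weibull weights on the $n$-cycle with all edges of length at most $\ell$. For $1\ll\ell\ll n$ they proved, in suitable ranges, a law of large numbers, variance bounds and a central limit theorem. For $\ell\asymp n$ they found an extreme-value limit law. We give short proofs of these results, and of their crossover and hop-count theorems. The main step replaces each edge by a Poisson family of parallel edges, so that a sum over paths becomes exactly an expectation over one planted random path. The time constant then follows from one fractional moment, and the limit law from a union bound. The proofs also extend the central limit theorem from about $\ell\le n^{1/4}$ to $\ell\le n^{1/3-\varepsilon}$.

## 1. Introduction

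### 1.1. The Model

Let $2\le\ell\le n/2$, where $\ell$ may depend on $n$. Join two vertices of $\mathbb Z/n\mathbb Z$ when their distance along the cycle is at most $\ell$. Fix $\theta>0$, and give the edges independent weights with $\mathbb P(\omega_e>s)=e^{-s^\theta}$.

The passage time $T(0,u)$ is the least weight of a path from $0$ to $u$. The minimizing path, or geodesic, is almost surely unique. Its number of edges is the hop-count $H(0,u)$.

Let $u_n$ be integers with $u_n/n\to\mathsf u\in(0,1/2)$, and write $T_n=T(0,u_n)$. Let $U_n$ be a uniform non-zero vertex, independent of the weights.

### 1.2. Main results

Put

$$
\mathfrak a_\ell=\big((2\ell-1)\Gamma(\theta+1)\big)^{1/\theta},\qquad \varphi(\beta)=\frac{\sinh\beta}{\beta},\qquad \kappa=\varphi^{1/\theta},\qquad v^\star=\inf_{\beta>0}\frac{\kappa(\beta)}{\beta}.
$$

The function $\log(\kappa(\beta)/\beta)$ is strictly convex and diverges at $0$ and $\infty$. It therefore has a unique minimizer $\beta_c$, and $\kappa'(\beta_c)=v^\star$.

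**Theorem 1.1 (Mesoscopic).**

a) If $1\ll\ell\log\ell\ll n$, then $\mathfrak a_\ell\,\ell\,T_n/u_n\to1/v^\star$ in $L^1$.

b) If $\ell\ll n$, there is $C=C(\theta,\mathsf u)$ such that, for large $n$,

$$
C^{-1}\Big(\frac n{\ell^{2+2/\theta}}\vee\frac1{\ell^{2/\theta}}\Big)\le\operatorname{Var}T_n\le C\,\frac{n(\log\ell)^2}{\ell^{1+2/\theta}}.
$$

c) If $\ell\le n^{1/3-\varepsilon}$ for a fixed $\varepsilon>0$, then $(T_n-\mathbb ET_n)/\sqrt{\operatorname{Var}T_n}\Rightarrow\mathrm N(0,1)$.

The next result involves the measure $\mu(ds)=s^{\theta-1}ds/\Gamma(\theta)$ on $(0,\infty)$, which satisfies

$$
\int e^{-qs}\mu(ds)=q^{-\theta},\qquad \mu^{*k}[0,s]=\frac{s^{k\theta}}{\Gamma(k\theta+1)}.\tag{1.1}
$$

Consider the Crump–Mode–Jagers (CMJ) process in which each individual gives birth at the ages of an independent Poisson process of intensity $\mu$. Let $Z(t)$ count the individuals born by time $t$, including the ancestor. Nerman's theorem [Ner81] defines a random variable $M_\infty$ by

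$$
e^{-t}Z(t)\to M_\infty\ \text{ a.s. and in }L^1,\qquad M_\infty>0\ \text{ a.s.},\qquad \mathbb EM_\infty=1/\theta.\tag{1.2}
$$

**Theorem 1.2 (Macroscopic fluctuation limit).** Suppose $\ell/n\to\lambda\in(0,1/2)$. For any sequence of non-zero targets $u$, and also for $u=U_n$,

$$
\mathfrak a_\ell T(0,u)-\log n\ \Rightarrow\ -\log M_\infty-\log M_\infty'-\zeta-\log\theta.
$$

Here $M'_\infty$ is a copy of $M_\infty$, $\zeta$ is standard Gumbel, and the three variables are independent. In particular, $n^{1/\theta}T(0,u)/\log n\to(2\lambda\Gamma(\theta+1))^{-1/\theta}$ in probability.

**Theorem 1.3 (First-order crossover).**

a) If $1\ll\ell\ll n/\log n$, then $\mathfrak a_\ell\,\ell\,T_n/u_n\to1/v^\star$ in $L^1$.

b) If $\liminf\ell\log n/n>0$, then $T_n=\Theta_{\mathbb P}(\ell^{-1/\theta}\log n)$ and $\mathbb ET_n=\Theta(\ell^{-1/\theta}\log n)$.

c) If $\ell/n\to\lambda\in(0,1/2)$, then $\mathfrak a_\ell T_n/\log n\to1$ in $L^1$.

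**Theorem 1.4 (Hop-count asymptotics).**

a) If $1\ll\ell\ll n/\log n$, then $\ell H(0,u_n)/u_n\to\beta_c/\theta$ in $L^1$.

b) If $\ell/n\to\lambda\in(0,1/2)$, then $H(0,U_n)/\log n\to1/\theta$ in $L^1$.

**Remark 1.5.** These statements contain Theorems 1.2, 1.5, 1.7 and 1.8 of Dey and Kim [DK26b]. Two parts are stronger here. Their variance upper bound has $(\log\ell)^{2\max\{1,1/\theta\}}$ in place of $(\log\ell)^2$. Their central limit theorem assumes $\ell\ll n^{1/4}(\log n)^{-(3/2)\max\{1,1/\theta\}}$.

### 1.3. Roadmap for the proofs

A Weibull variable is the first point of a Poisson process. If we keep all the points as parallel edges, the Mecke equation turns a sum over paths into an expectation for the graph with one independent path added (Lemma 2.1). This identity is exact, even for paths that revisit vertices.

**The mesoscopic regime.** Point-to-point times along an interval are subadditive, and times between its two end windows are superadditive. After rescaling, the two differ by $O(\log\ell)$. This gives the moment upper bounds. The variance lower bound comes from a scaling identity valid on every finite graph, and the central limit theorem follows.

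It is then enough to find a path of nearly optimal speed over a distance of order $\ell(\log\ell)^3$, with probability bounded away from zero. One fractional moment provides it. We need no speed theorem for branching random walks, no coupling with a tree, and no chaining of stopped explorations.

**The macroscopic regime.** We plant a path from $0$ to $u$ and ask whether it is the geodesic. A union bound shows that the answer depends only on its total weight, its two short ends, and the surrounding graph. Integrating out the middle gives an identity that characterizes a mixed exponential law.

This replaces the two-source exploration, the uniform stable-age and Fourier estimates, and the ghost-particle bounds of [DK26b]. A CMJ process enters only through neighbourhoods of size $n^{o(1)}$.

### 1.4. Literature review

a) **Spread-out graphs.** The results above are due to Dey and Kim [DK26b], apart from the two improvements in Remark 1.5. They treat fixed $\ell$ in [DK26a], and mean-field fluctuations for symmetric kernels in [DK26c]. Several ideas from [DK26b] are kept here and proved again: doubling inside a clique, using unexamined edges past a window, conditioning away the edges at the source, discarding the long arc by a fourth moment, and exponential path counting. Dyadic blocks combined with Lyapunov's theorem appear there and in Chatterjee and Dey [CD13].

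b) **Mean-field models.** Limit laws on the complete graph were obtained by Janson [Jan99] and by Bhamidi and van der Hofstad [BH12]. Two path-counting arguments are closest to Section 6. Daly, Schulte and Shneer [DSS23] compute all moments of the number of uncrossed short paths in an Erdős–Rényi graph. Kistler, Schertzer and Schmidt [KSS18] apply the Chen–Stein method on the hypercube, conditionally on the first and last few steps. Our statistic $\Lambda$ is the analogue of their conditional intensity.

c) **Changes of measure.** Planting a path is the spine method of [LPP95, Lyo97], carried out on the graph itself. Fractional moments along a spine are used by Hardy and Harris [HH06]. The constant $v^\star$ is the branching random walk speed of Biggins [Big95]. Poisson parallel edges are familiar from mean-field optimization [Wäs10]. Identity (6.4) is a form of Stein's equation for the exponential law [PR11]; for Stein's method with Palm couplings see [BSY21].

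d) **Variance lower bounds.** Proposition 3.2 is an exact version of the rescaling argument in [DK26b]. For $\theta=1$, its first inequality is a variant of the Aldous–Shepp bound for absorption times [AS87].

### 1.5. Notations

We write $L=\log\ell$, $\overline Y=Y-\mathbb EY$, and $\|Y\|_p$ for the $L^p$ norm. Positive constants $c,C$ may depend on fixed parameters, but never on $n$ or $\ell$. The relation $a_n\ll b_n$ means $a_n/b_n\to0$. The relation $Y_n=\Theta_{\mathbb P}(a_n)$ means that $Y_n/a_n$ and $a_n/Y_n$ are tight.

### 1.6. Organization of the paper

Section 2 contains the planting identity and the block comparison. Sections 3, 4 and 5 prove parts (b), (c) and (a) of Theorem 1.1. Section 6 proves Theorems 1.2 and 1.3, and Section 7 proves Theorem 1.4. Section 8 lists open problems. Beyond (1.2), we use only textbook results.

## 2. Preliminary results

### 2.1. Poisson edges and planted trails

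We work on the spread-out cycle, or on the corresponding graph on $\mathbb Z$. Independently replace each edge by parallel edges whose weights form a Poisson process of intensity $\mu/(2\ell)$. Call this multigraph $G$, and its weighted distance $d_G$.

By (1.1), the lightest edge in a parallel family has the law of $\mathfrak b_\ell\,\omega_e$, where

$$
\mathfrak b_\ell=(2\ell\,\Gamma(\theta+1))^{1/\theta}=(1+O(1/\ell))\,\mathfrak a_\ell.
$$

We may therefore set

$$
X=X(G):=d_G(0,u)=\mathfrak b_\ell T(0,u),\qquad H:=H(0,u).
$$

It suffices to prove the theorems with $\mathfrak b_\ell$ in place of $\mathfrak a_\ell$. For Theorem 1.2, this uses $(\log n)/\ell\to0$.

A *$k$-trail* $\pi$ from $v$ consists of steps $z_1,\dots,z_k\in\{\pm1,\dots,\pm\ell\}$ and $k$ distinct edges of $G$. The $i$-th edge joins $\pi_{i-1}$ to $\pi_i:=v+z_1+\dots+z_i$. Vertices may repeat, and parallel edges count as distinct. Let $w(\pi)$ be the total weight, and let $x(\pi)=\sum_iz_i/\ell$.

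Define

$$
\varphi_\ell(\beta)=\frac1{2\ell}\sum_{1\le|z|\le\ell}e^{\beta z/\ell},\qquad \kappa_\ell=\varphi_\ell^{1/\theta}.
$$

Then $\varphi_\ell\to\varphi$ and $\varphi_\ell'\to\varphi'$ as $\ell\to\infty$.

A *planted $k$-trail* with parameters $\beta\in\mathbb R$ and $q>0$ is made of $k$ new edges, independent of $G$. Its steps are i.i.d. with law $e^{\beta z/\ell}/(2\ell\varphi_\ell(\beta))$. Its weights are i.i.d. Gamma with shape $\theta$ and rate $q$, independent of the steps. We write $G+\pi$ for $G$ with these edges added. Since $\varphi_\ell\ge1$,

$$
\text{a planted step lands on any given vertex with probability at most }e^{|\beta|}/\ell.\tag{2.1}
$$

**Lemma 2.1 (Planting).** Let $\pi$ be a planted $k$-trail from $v$ with parameters $(\beta,q)$. For measurable $F\ge0$,

$$
\mathbb E\sum_{\gamma}e^{\beta x(\gamma)-qw(\gamma)}F(\gamma,G)=\Big(\frac{\kappa_\ell(\beta)}q\Big)^{\theta k}\,\mathbb EF(\pi,G+\pi),
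$$

where the sum is over the $k$-trails of $G$ from $v$. The same holds for sums over tuples of edge-disjoint trails with prescribed starting points and lengths. The planted trails are then independent, and $k$ is their total length.

*Proof.* The multivariate Mecke equation [LP17, Theorem 4.4] states that, for a Poisson process $\eta$ with $\sigma$-finite intensity $\Pi$ and measurable $\Psi\ge0$,

$$
\mathbb E\sum_{e_1,\dots,e_k\in\eta\text{ distinct}}\Psi(e_1,\dots,e_k,\eta)=\int\mathbb E\,\Psi\Big(e_1,\dots,e_k,\eta+\sum_i\delta_{e_i}\Big)\,d\Pi^{\otimes k}.
$$

Apply it to the edges of $G$ for each sequence of steps, and sum over the sequences. Each pair (step, weight) receives the measure $(2\ell)^{-1}e^{\beta z/\ell}e^{-qs}\mu(ds)$. This is $\varphi_\ell(\beta)q^{-\theta}$ times its planted law. ∎

Let $f$ be the distance from $0$ to $u$ along the cycle or line, divided by $\ell$.

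**Lemma 2.2 (First moment).** For $\beta\ge0$, $q>0$, $t\ge0$ and $k\ge1$,

$$
\mathbb P(X\le t,\ H=k)\le\frac{2e^\beta}{\ell}\,e^{qt-\beta f}\Big(\frac{\kappa_\ell(\beta)}q\Big)^{\theta k}.
$$

*Proof.* A trail $\gamma$ from $0$ to $u$ has $|x(\gamma)|\ge f$. If also $w(\gamma)\le t$, then $e^{qt-\beta f}\sum_\pm e^{\pm\beta x(\gamma)-qw(\gamma)}\ge1$. Now apply Lemma 2.1 with $F=\mathbf 1\{\gamma_k=u\}$, and use (2.1). ∎

Taking $\beta=1$ and $q=2e^{1/\theta}\ge2\kappa_\ell(1)$, and summing over $k$, gives $\mathbb P(X\le t)\le Ce^{qt-f}$. Hence

$$
\mathbb EX\ge cf\qquad\text{whenever }f\ge C.\tag{2.2}
$$

Next let $\ell\to\infty$, fix $\beta\ge0$, and put $N=\beta f+L$. For $a>0$ and $s\in\mathbb R$, the choice $q=e^s\kappa(\beta)$ gives

$$
\mathbb P\big(\kappa(\beta)X\le aN,\ H=k\big)\le C\exp\big\{(ae^s-1)N-(s+o(1))\theta k\big\}.\tag{2.3}
$$

The $o(1)$ term is $\log(\kappa(\beta)/\kappa_\ell(\beta))$. Summing over $k$ with a small $s>0$, we obtain

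$$
\mathbb P\big(\kappa(\beta)X\le a(\beta f+L)\big)\to0\qquad\text{for every }a<1.\tag{2.4}
$$

### 2.2. Block decomposition

For an interval $I$ of vertices, let $d_I$ be the distance that uses only edges inside $I$.

**Lemma 2.3 (Local passage times).** If $I$ has at least $\ell$ vertices, $v,v'\in I$ and $p\ge1$, then

$$
\|d_I(v,v')\|_p\le C_pL\,(1+|v-v'|/\ell).
$$

*Proof.* By the triangle inequality, we may assume that $I$ has exactly $\ell$ vertices, so that it is a clique. We may also assume $\ell\ge16$, since otherwise a direct edge suffices. The lightest edge from a vertex into a fixed set of at least $\ell/8$ neighbours exceeds $s$ with probability at most $e^{-cs^\theta}$. Its weight thus has $L^p$ norm at most $C_p$.

Choose $j$ with $\ell/8<2^j\le\ell/4$. Grow a binary tree of depth $j$ from $v$ inside $I\setminus\{v'\}$, treating one vertex at a time. At each stage, split the unused vertices into two nearly equal halves. The children of the current vertex are the endpoints of its lightest edges into the two halves.

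Each half has at least $\ell/8$ vertices, and the edges involved have not been examined before. So the path to the leaf at any fixed position in the tree has weight of norm at most $C_pj$. Finally, join $v'$ to the set of leaves by its lightest edge. The position of the chosen leaf is independent of the tree, so the total weight has norm at most $C_p(j+1)$. ∎

Let $J=[a,b]$ have length $b-a\ge2\ell$, and put $X_J=d_J(a,b)$. A *crossing* of $J$ is a trail from the window $[a,a+\ell)$ to the window $(b-\ell,b]$ whose other vertices lie in $[a+\ell,b-\ell]$. Let $B_J$ be the least weight of a crossing.

Every trail on $\mathbb Z$ from $(-\infty,a]$ to $[b,\infty)$ contains a crossing of $J$. Indeed, stop it at its first vertex above $b-\ell$, and start it at the last earlier vertex below $a+\ell$.

**Lemma 2.4 (Block comparison).** We have $B_J\le X_J$ and $\|X_J-B_J\|_p\le C_pL$. If $J$ is cut into consecutive intervals $J_i$ of length at least $2\ell$, with neighbours sharing an endpoint, then

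$$
\sum_iB_{J_i}\le X_J\le\sum_iX_{J_i}.\tag{2.5}
$$

*Proof.* The upper bound in (2.5) is concatenation. For the lower bound, the geodesic contains a crossing of each $J_i$, and these crossings share no edge. The case of one interval gives $B_J\le X_J$.

No crossing uses an edge inside either end window. The endpoints $a',b'$ of the optimal crossing are therefore independent of those edges. Since

$$
X_J-B_J\le d_{[a,a+\ell)}(a,a')+d_{(b-\ell,b]}(b',b),
$$

the norm bound follows from Lemma 2.3. ∎

## 3. Mesoscopic moment control: proof of Theorem 1.1(b)

### 3.1. Moment upper bounds

Let $J=[0,m]$ and $2^j\le m/(2\ell)$. Cut $J$ at the points $\lfloor im/2^j\rfloor$. Let $S_j$ be the sum of the passage times $X_I$ over the resulting $2^j$ blocks $I$. The summands are independent, and $S_0=X_J$.

**Lemma 3.1.** For $p\ge2$,

$$
\|\overline{X_J}-\overline{S_j}\|_p\le C_pL\,2^{j/2},\qquad \|\overline{X_J}\|_p\le C_pL\sqrt{m/\ell}.
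$$

*Proof.* For independent $\xi_1,\dots,\xi_k$, the Marcinkiewicz–Zygmund inequality gives $\|\sum_i\overline{\xi_i}\|_p\le C_p\sqrt k\max_i\|\xi_i\|_p$.

The difference $S_{i+1}-S_i$ is a sum of $2^i$ independent terms $X_{I'}+X_{I''}-X_I$, where $I',I''$ are the halves of a block $I$. By (2.5), each term lies between $0$ and $(X_{I'}-B_{I'})+(X_{I''}-B_{I''})$. Hence $\|\overline{S_{i+1}}-\overline{S_i}\|_p\le C_pL2^{i/2}$. Summing over $i<j$ proves the first bound.

For the largest allowed $j$, the blocks have length at most $4\ell$. Lemma 2.3 then gives $\|\overline{S_j}\|_p\le C_pL2^{j/2}$, and the second bound follows. ∎

Now take $u=u_n$ on the cycle, with $\ell\ll n$, and consider the arcs $J=[0,u]$ and $J'=[u,n]$. Lifted to $\mathbb Z$, the geodesic ends in $[u,\infty)$ or in $(-\infty,u-n]$. It therefore contains a crossing of one of the arcs, so

$$
B_J\wedge B_{J'}\le X\le X_J\wedge X_{J'},\qquad\text{and hence}\qquad \|X-X_J\wedge X_{J'}\|_2\le CL.\tag{3.1}
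$$

Also $|X_J\wedge X_{J'}-\mathbb EX_J\wedge\mathbb EX_{J'}|\le|\overline{X_J}|+|\overline{X_{J'}}|$. By Lemma 3.1, $\operatorname{Var}X\le CL^2n/\ell$. Dividing by $\mathfrak b_\ell^2\asymp\ell^{2/\theta}$ gives the upper bound in Theorem 1.1(b).

### 3.2. Variance lower bound

**Proposition 3.2.** Put the weights $\omega_e$ on any connected simple graph with $N+1$ vertices. Let $T$ be the passage time from a vertex $o$ of degree $d$ to another vertex $u$. Then

$$
\operatorname{Var}T\ge\frac{(\mathbb ET)^2}{\theta^2N}\qquad\text{and}\qquad\operatorname{Var}T\ge c_\theta\,d^{-2/\theta}.
$$

*Proof.* Let $t_v$ be the passage time from $o$ to $v$, and put $R=\sum_{\{v,v'\}}|t_v-t_{v'}|^\theta$, summed over all edges.

Fix a spanning tree $\tau$ with edge weights $s=(s_e)$. Let $t_v(s)$ and $R(s)$ be computed from the distances along $\tau$. The tree $\tau$ is the tree of geodesics from $o$ exactly when every other edge $\{v,v'\}$ has weight at least $|t_v(s)-t_{v'}(s)|$. Consequently, for $a>0$ and $j\in\{0,1\}$,

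$$
\mathbb E\big[T^je^{-(a-1)R}\big]=\sum_\tau\int t_u(s)^j\,e^{-aR(s)}\prod_{e\in\tau}\theta s_e^{\theta-1}\,ds=a^{-N-j/\theta}\,\mathbb ET^j.
$$

The last step substitutes $s\mapsto a^{-1/\theta}s$.

The case $j=0$ shows that $R$ is Gamma with mean and variance $N$. Differentiating the case $j=1$ at $a=1$ gives $\operatorname{Cov}(T,R)=\mathbb ET/\theta$. Cauchy–Schwarz proves the first inequality.

For the second, condition on all edges not incident to $o$. Then $T=\min_{i\le d}(a_i+\omega_i)$ for constants $a_i\in[0,\infty]$. Its conditional tail is $e^{-g(t)}$, where $g(t)=\sum_i(t-a_i)_+^\theta$. Choose $t$ with $g(t)=1$. Then

$$
g(t+d^{-1/\theta})\le2^\theta(g(t)+1)=2^{\theta+1}.
$$

So both $\{T\le t\}$ and $\{T>t+d^{-1/\theta}\}$ have conditional probability bounded below by a constant depending only on $\theta$. The conditional variance is therefore at least $c_\theta d^{-2/\theta}$, and so is the variance. ∎

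Together with (2.2), this gives $\operatorname{Var}X\ge c\,(n/\ell^2\vee1)$. The proof of Theorem 1.1(b) is complete. ∎

## 4. Mesoscopic CLT: proof of Theorem 1.1(c)

Keep the arcs $J,J'$ of Section 3.1, and put $\sigma^2=\operatorname{Var}X$. By Section 3.2, $\sigma^2\ge cn/\ell^2\ge cn^{1/3+2\varepsilon}$.

**Step 1. Removing the long arc.** Let $D=X_{J'}-X_J$. Cut $J'$ at $2u$. Lemma 2.4 and (2.2) give

$$
\mathbb ED\ge c(n-2u)/\ell-CL\ge cn/\ell.
$$

If $D<0$, then $|\overline D|$ exceeds both $-D$ and $\mathbb ED$. Thus $(-D)_+\le\overline D^{\,2}/\mathbb ED$. Lemma 3.1 with $p=4$ yields $\|(-D)_+\|_2\le CL^2$. By (3.1), $\|X-X_J\|_2\le CL^2$.

**Step 2. Independent blocks.** Choose $j$ with $2^j\asymp n^{1/3}$. Step 1 and Lemma 3.1 give

$$
\|\overline X-\overline{S_j}\|_2\le C(L^2+Ln^{1/6})=o(\sigma).
$$

In particular $\operatorname{Var}S_j\sim\sigma^2$. With $p=2+1/\varepsilon$, the blocks $I$ of $S_j$ satisfy

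$$
\sigma^{-p}\sum_I\mathbb E|\overline{X_I}|^p\le C\,2^j\Big(\frac{L^2\ell}{2^j}\Big)^{p/2}\le CL^p\,n^{1/3-\varepsilon p/2}\to0.
$$

Lyapunov's theorem gives $\overline{S_j}/\sigma\Rightarrow\mathrm N(0,1)$. Hence $\overline X/\sigma\Rightarrow\mathrm N(0,1)$. ∎

## 5. Mesoscopic mean analysis: proof of Theorem 1.1(a)

**Proposition 5.1.** As $\ell\to\infty$, uniformly in $m\ge2\ell$,

$$
\mathbb EX_{[0,m]}\le\Big(\frac1{v^\star}+o(1)\Big)\frac m\ell+CL.
$$

*Proof.* We work on $\mathbb Z$. Fix $\delta\in(0,1)$, and set

$$
\beta=\frac{\beta_c}{1+\delta},\qquad q=\kappa_\ell(\beta),\qquad k=\lceil L^3\rceil.
$$

Write $\Phi(\gamma)=e^{\beta x(\gamma)-qw(\gamma)}$, which is multiplicative along a trail. Let $\Sigma(G)$ be the sum of $\Phi(\gamma)$ over the $k$-trails of $G$ from $0$. Let $\pi$ be a planted $k$-trail from $0$ with parameters $(\beta,q)$. Lemma 2.1 becomes

$$
\mathbb E[\Sigma(G)F(G)]=\mathbb EF(G+\pi).\tag{5.1}
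$$

**Step 1. The variables $\Sigma(G+\pi)$ are tight.** If an edge $e$ of $\pi$ is traversed forwards or backwards, then

$$
\mathbb E\,\Phi(e)^\delta=\frac{\varphi_\ell((1\pm\delta)\beta)}{\varphi_\ell(\beta)(1+\delta)^\theta}\le\Big(\frac{\kappa_\ell(\beta_c)/\beta_c}{\kappa_\ell(\beta)/\beta}\Big)^\theta\le\rho\tag{5.2}
$$

for some $\rho<1$ and all large $\ell$. The last inequality holds because $\beta_c$ is the unique minimizer of $\kappa(\beta)/\beta$.

By (2.1), the vertices of $\pi$ are distinct with probability $1-O(k^2/\ell)$. On this event, split a $k$-trail of $G+\pi$ from $0$ into maximal runs of $\pi$-edges and of $G$-edges. The $\pi$-runs are edge-disjoint segments of $\pi$, each traversed in one direction.

The *pattern* of the trail records:

- the number $i\ge0$ of steps for which it initially follows $\pi$;
- for each of its $j\ge0$ later $\pi$-runs, the starting and ending indices on $\pi$, and the length of the preceding $G$-run.

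For given $i$ and $j$, there are at most $(k+1)^{3j}$ patterns.

Given $\pi$ and a pattern, the $G$-runs are edge-disjoint trails with prescribed starting points and lengths. Moreover, $j$ of them have prescribed endpoints. By Lemma 2.1 and (2.1), summing the product of their $\Phi$-values gives expectation at most $(e^\beta/\ell)^j$. Thus, when $\pi$ has distinct vertices,

$$
\mathbb E[\Sigma(G+\pi)\mid\pi]\le Y:=\sum_{\text{patterns}}(e^\beta/\ell)^j\prod_e\Phi(e),
$$

where the product is over the oriented $\pi$-edges in the pattern.

Each product has at least $i$ factors, and they are independent. By (5.2) and the subadditivity of $y\mapsto y^\delta$,

$$
\mathbb EY^\delta\le\sum_{i\ge0}\rho^i\sum_{j\ge0}\big((k+1)^3(e^\beta/\ell)^\delta\big)^j\le C
$$

for large $\ell$. Apply Markov's inequality to $Y^\delta$, and then conditionally on $\pi$. This gives a constant $M$ such that $\mathbb P(\Sigma(G+\pi)\le M)\ge3/4$ for large $\ell$.

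**Step 2. One block is crossed quickly.** Put

$$
b=\Big\lfloor(1-\delta)\,k\ell\,\frac{\varphi'(\beta)}{\varphi(\beta)}\Big\rfloor,\qquad t=(1+\delta)\frac{k\theta}{\kappa(\beta)},\qquad J=[0,b].
$$

By Chebyshev's inequality, $\pi_k\ge b$ and $w(\pi)\le t$ with probability tending to one. In that case $\pi$ contains a crossing of $J$ of weight at most $t$. Taking $F=\mathbf 1\{\Sigma\le M,\ B_J\le t\}$ in (5.1), we find for large $\ell$ that

$$
M\,\mathbb P(B_J(G)\le t)\ge\mathbb E[\Sigma(G)F(G)]\ge1/2.
$$

On the other hand, Lemmas 2.4 and 3.1 give $\|B_J-\mathbb EX_J\|_2\le CL\sqrt k=o(k)$. Chebyshev's inequality now forces $\mathbb EX_J\le t+o(k)$. Since $\kappa'=\kappa\varphi'/(\theta\varphi)$, this reads

$$
\frac\ell b\,\mathbb EX_{[0,b]}\le\frac{1+\delta}{(1-\delta)\kappa'(\beta)}+o(1).\tag{5.3}
$$

**Step 3. Arbitrary lengths.** Cut $[0,mb]$ into $b$ blocks of length $m$, and also into $m$ blocks of length $b$. By (2.5),

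$$
b\,\mathbb EB_{[0,m]}\le\mathbb EX_{[0,mb]}\le m\,\mathbb EX_{[0,b]}.
$$

Therefore $\mathbb EX_{[0,m]}\le(m/b)\,\mathbb EX_{[0,b]}+CL$, where $C$ does not depend on $\delta$. As $\delta\downarrow0$, the constant in (5.3) tends to $1/\kappa'(\beta_c)=1/v^\star$. ∎

**Completion of the proof of Theorem 1.1(a).** Here $f=u_n/\ell\gg L$ and $X\le X_{[0,u_n]}$. Proposition 5.1 gives $\limsup\mathbb EX/f\le1/v^\star$. Estimate (2.4) with $\beta=\beta_c$ gives $\mathbb E(1/v^\star-X/f)_+\to0$. Since $|y|=y+2(-y)_+$, we conclude that $\mathbb E|X/f-1/v^\star|\to0$. ∎

## 6. Macroscopic planted paths: proof of Theorems 1.2 and 1.3

In Sections 6.1–6.3, we assume $\ell/n\to\lambda\in(0,1/2)$, and $u$ is an arbitrary sequence of non-zero vertices. A limit that holds along every such sequence holds uniformly in $u$, and hence also for $U_n$. All planted trails have parameters $(\beta,q)=(0,1)$.

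### 6.1. The mean number of trails

Let $p_k(z)$ be the probability that $k$ uniform steps lead from $0$ to $z$ on the cycle. Define

$$
\nu_z=\sum_{k\ge1}p_k(z)\,\mu^{*k},\qquad \nu=\sum_{k\ge0}\mu^{*k},
$$

and write $\nu_z(s)$, $\nu(s)$ for the masses of $(-\infty,s]$.

By Lemma 2.1, $\nu_z(s)$ is the mean number of non-empty trails from $0$ to $z$ of weight at most $s$. By (1.2), $\nu(s)=\mathbb EZ(s)\sim e^s/\theta$. Since $p_k\le1/\ell$,

$$
\mathbb P(d_G(v,v')\le s)\le Ce^s/n\qquad\text{for }v\ne v'.\tag{6.1}
$$

**Lemma 6.1.** For each $\eta>0$ there is $C_\eta$ such that, for large $n$ and all $z$ and $s$,

$$
|n\nu_z(s)-e^s/\theta|\le\eta e^s+C_\eta.
$$

*Proof.* Counting pairs of steps gives $p_2(z)\ge1/(8\ell)$ for $|z|\le\ell$. A step lies in each of $\pm[\ell/2,\ell]$ with probability at least $1/4$. By induction, $p_k(z)\ge4^{-k}/\ell$ for $k\ge2$ and $|z|\le k\ell/2$. So $p_{k_0}\ge c/n$ everywhere, for a fixed $k_0$.

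Doeblin's bound now gives $\sum_z|p_k(z)-1/n|\le2(1-c)^{\lfloor k/k_0\rfloor}$. Convolving once more with $p_1\le C/n$, we get $|np_k(z)-1|\le C\rho^k$ for some $\rho<1$ and all $k\ge1$. By (1.1),

$$
|n\nu_z(s)-\nu(s)|\le1+C\nu(\rho^{1/\theta}s).
$$

The claim follows from $\nu(s)\sim e^s/\theta$. ∎

### 6.2. The neighbourhoods of the endpoints

Set $r=\lceil\sqrt{\log n}\,\rceil$ and $R=4\theta r$. Define

$$
\Lambda(G)=\frac1\theta\sum_{\gamma,\gamma'}e^{-w(\gamma)-w(\gamma')}\,\mathbf 1\{w(\gamma)+w(\gamma')\le R\},
$$

where the sum is over edge-disjoint $r$-trails $\gamma$ from $0$ and $\gamma'$ from $u$.

**Lemma 6.2.** We have $\Lambda(G)\Rightarrow\theta M_\infty M'_\infty$.

*Proof.* In a CMJ process with birth times $t(v)$, let $W_r=\sum_{|v|=r}e^{-t(v)}$, summed over generation $r$. Then $\mathbb EW_r=1$. Fatou's lemma and (1.2) give

$$
M_\infty\ge\sum_{|v|=r}e^{-t(v)}M_\infty^{(v)},
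$$

where $M^{(v)}_\infty$ is the limit for the subtree of $v$. Both sides have mean $1/\theta$, so they are equal. Thus $W_r$ is the conditional mean of $\theta M_\infty$ given the first $r$ generations, and $W_r\to\theta M_\infty$ almost surely.

Take two independent CMJ processes up to time $R$. Place their ancestors at $0$ and $u$, and displace each child from its parent by an independent uniform step. They contain $O_{\mathbb P}(e^R)$ individuals, and $e^{2R}/\ell\to0$. By (2.1), with high probability no two individuals share a vertex.

Explore $G$ from $0$ and $u$, treating vertices in order of arrival time. At a vertex reached at time $s\le R$, reveal its edges of weight at most $R-s$ to untreated vertices. These edges have the law of the children born by time $R$ to an individual born at time $s$, after deleting children placed on treated vertices. We can therefore couple so that the exploration reveals exactly the two family trees whenever no individuals share a vertex.

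The thresholds $R-s$ decrease along the exploration. So it misses no edge of a trail of weight at most $R$ from $0$ or $u$. Hence, with high probability,

$$
\theta\Lambda(G)=\sum_{|v|=|v'|=r}e^{-t(v)-t(v')}\,\mathbf 1\{t(v)+t(v')\le R\},
$$

where $v$ and $v'$ range over the two trees. The right side falls short of $W_rW'_r$ by a non-negative variable of mean $\mathbb P(\mathrm{Gamma}(2\theta r,1)>4\theta r)$, which tends to zero. ∎

### 6.3. Proof of Theorem 1.2

Fix $y\in\mathbb R$ and put $t_0=\log n+y$. We will show that

$$
\mathbb P(X>t_0)-\mathbb Ee^{-\Lambda e^y}\to0.\tag{6.2}
$$

By Lemma 6.2, this implies $\mathbb P(X-\log n>y)\to\mathbb E\exp(-\theta M_\infty M_\infty'e^y)$. That is the stated limit law, because $e^{-\zeta}$ is a standard exponential variable.

Define

$$
g(t,G)=\exp\Big\{\Lambda(G)\,\frac{e^t-e^{t_0}}n\Big\}\,\mathbf 1\{t\le t_0\wedge X(G)\}\in[0,1].\tag{6.3}
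$$

Direct integration gives

$$
\Lambda(G)\int_{\mathbb R}g(t,G)\frac{e^t}n\,dt-g(X,G)=\mathbf 1\{X>t_0\}-e^{-\Lambda(G)e^y}.\tag{6.4}
$$

So it suffices to show that the two terms on the left have the same mean, up to $o(1)$.

**Step 1. Planting the geodesic.** The geodesic is the only trail from $0$ to $u$ of weight at most $X$. Hence $g(X,G)=\sum_\gamma g(w(\gamma),G)$, summed over all trails from $0$ to $u$. By Lemma 2.1,

$$
\mathbb Eg(X,G)=\mathbb Q\big[g(w(\pi),G+\pi)\big],\tag{6.5}
$$

where $\mathbb Q$ is the measure

$$
\mathbb Q[F]=\sum_{k\ge1}\mathbb E_k\big[e^{w(\pi)}\,\mathbf 1\{\pi_k=u,\ w(\pi)\le t_0\}\,F\big].
$$

Under $\mathbb E_k$, the trail $\pi$ is a planted $k$-trail from $0$.

**Step 2. Excluding shortcuts.** Let $K=\lceil(\log n)^2\rceil$. Call $(\pi,G)$ *good* if:

1. $2r<k\le K$;
2. the first $r$ edges of $\pi$ have total weight in $[\theta r/2,\,2\theta r]$, and so do the last $r$;
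3. $d_G(\pi_i,\pi_j)>R$ for all $i<j$;
4. $d_G(\pi_i,\pi_j)>t_0-\theta r/2$ for all $i<j$ such that $i>r$ or $j<k-r$.

We claim that $\mathbb Q(\text{not good})\to0$.

The $k$-th term of $\mathbb Q$ has mass at most $\mu^{*k}[0,t_0]/\ell$. By (1.1), the terms with $k\le2r$ contribute at most $Crt_0^{2\theta r}/n\to0$. The terms with $k>K$ contribute at most $e^{2t_0}\sum_{k>K}2^{-\theta k}\to0$.

For the remaining $k$, we use $e^{w(\pi)}\le ne^y$. Steps and weights are independent. By Chernoff's bound, the event that $\pi_k=u$ and condition 2 fails has probability at most $Ce^{-cr}/n$.

Next, $\mathbb P_k(\pi_i=\pi_j,\ \pi_k=u)\le\ell^{-2}$ for $i<j$. If $(i,j)=(0,k)$, this event is empty. Otherwise, apply (2.1) to one step between $i$ and $j$ and to one step outside. Combining this with (6.1), we get for $s\ge0$

$$
\mathbb P_k\big(d_G(\pi_i,\pi_j)\le s,\ \pi_k=u\big)\le Ce^s/n^2.
$$

For large $n$, both thresholds in conditions 3 and 4 are at most $t_0-\theta r/2$. Summing over $i,j,k\le K$, the failures of conditions 2–4 have $\mathbb Q$-mass at most $CK^3e^{-cr}\to0$. This proves the claim.

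**Step 3. Deleting the middle.** Let $\pi^\circ$ consist of the first $r$ and last $r$ edges of $\pi$. We show that a good pair with $\pi_k=u$ and $w(\pi)\le t_0$ satisfies

$$
g(w(\pi),G+\pi)=g(w(\pi),G+\pi^\circ).\tag{6.6}
$$

By condition 3, the vertices of $\pi$ are distinct. Moreover, a trail of weight at most $R$ that leaves $\pi$ can return to it only at the vertex where it left. Starting from $0$ or $u$, such a trail needs more than $r$ steps to use a middle edge of $\pi$. Hence $\Lambda(G+\pi)=\Lambda(G+\pi^\circ)$.

It remains to check that $X(G+\pi)<w(\pi)$ implies $X(G+\pi^\circ)<w(\pi)$, since the converse is clear. Suppose $X(G+\pi)<w(\pi)$. Then, for some $i<j$, the distance $d_G(\pi_i,\pi_j)$ is less than the weight of $\pi$ between $i$ and $j$. Otherwise each $G$-run of the geodesic could be replaced by a segment of $\pi$ at no extra cost.

If $i>r$ or $j<k-r$, this segment weighs at most $t_0-\theta r/2$ by condition 2, contradicting condition 4. So $i\le r$ and $j\ge k-r$. The shortcut then yields a path in $G+\pi^\circ$ that is lighter than $\pi$. This proves (6.6).

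Since $0\le g\le1$, and good pairs satisfy $k>2r$ and $w(\pi^\circ)\le R$, equation (6.5) becomes

$$
\mathbb Eg(X,G)=\mathbb Q\big[\mathbf 1\{k>2r,\ w(\pi^\circ)\le R\}\,g(w(\pi),G+\pi^\circ)\big]+o(1).\tag{6.7}
$$

**Step 4. Integrating out the middle.** Let $\gamma,\gamma'$ be independent planted $r$-trails from $0$ and $u$. Put

$$
G'=G+\gamma+\gamma',\qquad V=w(\gamma)+w(\gamma'),\qquad z=\gamma'_r-\gamma_r.
$$

In (6.7), read the last $r$ edges of $\pi$ backwards from $u$, and sum over the steps and length of the middle. The middle contributes the measure $\sum_{k>2r}p_{k-2r}(z)\mu^{*(k-2r)}=\nu_z$. Thus

$$
\mathbb Eg(X,G)=\mathbb E\Big[\mathbf 1\{V\le R\}\,e^V\!\int g(V+s,G')\,\nu_z(ds)\Big]+o(1).
$$

For $V\le R$ and any interval $I\subset(-\infty,t_0]$, Lemma 6.1 gives

$$
\Big|e^V\nu_z(I-V)-\frac1\theta\int_I\frac{e^t}n\,dt\Big|\le2\eta e^y+\frac{2C_\eta e^R}n.
$$

By (6.3), each level set $\{t:g(t,G')>a\}$, $0<a<1$, is such an interval. Integrate over $a$, let $n\to\infty$, and then let $\eta\downarrow0$. We obtain

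$$
\mathbb Eg(X,G)=\frac1\theta\,\mathbb E\Big[\mathbf 1\{V\le R\}\int g(t,G')\frac{e^t}n\,dt\Big]+o(1).
$$

By Lemma 2.1 for a pair of trails, the main term equals $\mathbb E\big[\Lambda(G)\int g(t,G)\,e^t\,dt/n\big]$. Taking expectations in (6.4) proves (6.2). ∎

### 6.4. Proof of Theorem 1.3

Part (a) is contained in Theorem 1.1(a).

In part (b), $L\sim\log n$ and $f=O(\log n)$. Estimate (2.4) with $\beta=0$ gives $\mathbb P(X\le\frac12\log n)\to0$. We also have $\mathbb EX\le C\log n$, by Proposition 5.1 if $u_n\ge2\ell$ and by Lemma 2.3 otherwise. These two bounds prove (b).

In part (c), Lemma 2.3 gives $\|X\|_2\le C\log n$. With Theorem 1.2, this shows that $X/\log n\to1$ in $L^1$ for every sequence of non-zero targets. ∎

## 7. Hop-count analysis: proof of Theorem 1.4

Take $\beta=\beta_c$ in part (a). In part (b), take $\beta=0$ and an arbitrary sequence of non-zero targets. Put $N=\beta f+L$, so that $N\sim\beta_cu_n/\ell$ in the first case and $N\sim\log n$ in the second. In both cases we have shown that $\kappa(\beta)X/N\to1$ in $L^1$. It suffices to prove that $\theta H/N\to1$ in $L^1$.

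Fix $\varepsilon\in(0,1)$, and use (2.3) with $a=1+s^2$. Sum over $\theta k\ge(1+\varepsilon)N$ with $s>0$, and over $\theta k\le(1-\varepsilon)N$ with $s<0$. Each sum is at most

$$
C_s\exp\big\{(-\varepsilon|s|+O(s^2)+o(1))N\big\},
$$

which tends to zero for small fixed $|s|$. Since $\mathbb P(\kappa(\beta)X>aN)\to0$, we get $\theta H/N\to1$ in probability.

Now use (2.3) with $s=1$ and $aN=\theta k/6$. For large $\ell$, it gives

$$
\mathbb P\big(6\kappa(\beta)X\le\theta k,\ H=k\big)\le Ce^{-\theta k/2}.
$$

Hence $\theta H$ is at most $6\kappa(\beta)X$ plus a non-negative variable of bounded mean. Since $N\to\infty$, the variables $H/N$ are uniformly integrable, and the convergence holds in $L^1$. ∎

## 8. Discussion and open problems

The following questions, raised in [DK26b], are not settled here.

1. **The variance and the Gaussian window.** The bounds $n/\ell^2$ and $L^2n/\ell$ on $\operatorname{Var}X$ still differ by a power of $\ell$. A lower bound of order $n^{1-o(1)}/\ell$ would extend the argument of Section 4, with fewer blocks, to all $\ell\le n^{1-\varepsilon}$.

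2. **The critical window.** When $\ell\asymp n/\log n$, estimate (2.4) bounds $X$ from below, to first order, by $(\beta f+L)/\kappa(\beta)$ for every fixed $\beta\ge0$. The values $\beta=\beta_c$ and $\beta=0$ are sharp in the mesoscopic and macroscopic regimes. Is the supremum over $\beta$ sharp throughout the window?
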